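# A short proof of the annulus bound for Dirichlet–Robin waveguides

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freitas and Krejčiřík bounded the spectral threshold of a curved Dirichlet–Robin strip from below by that of an annulus, when the curvature or the Robin coefficient is non-positive. We prove their theorem using one substitution and one truncation. The proof needs no eigenfunction, differential equation or perturbation theory. In a separate section we prove their conjectured lower bound by a disc, and compute the critical Robin parameter that they found numerically.

## 1. The theorem and its background

Let $I\subseteq\mathbb R$ be an open interval, bounded or not. Let $\Gamma:I\to\mathbb R^2$ be an embedded unit-speed $C^2$ curve with normal $N=(-\dot\Gamma^2,\dot\Gamma^1)$ and curvature $\kappa=\det(\dot\Gamma,\ddot\Gamma)$. Fix $a>0$. Assume that $a\|\kappa\|_\infty<1$ and that
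$$\mathcal L(s,t)=\Gamma(s)+tN(s)$$
is injective on $I\times[-a,a]$. Put $\Omega=\mathcal L(I\times(-a,a))$ and $\Gamma_\pm=\mathcal L(I\times\{\pm a\})$.

Let $\alpha:I\to\mathbb R$ be bounded and continuous, and regard it also as a function on $\Gamma_+$. The operator $-\Delta_{\kappa,\alpha}$ in $L^2(\Omega)$ is defined by the form
$$Q[U]=\int_\Omega|\nabla U|^2+\int_{\Gamma_+}\alpha|U|^2,\qquad U\in H^1(\Omega),\quad U|_{\Gamma_-}=0 .$$
The boundary condition is thus Dirichlet on $\Gamma_-$, Robin on $\Gamma_+$, and Neumann on the ends, if any.

For constants $c\in(-1/a,1/a)$ and $\beta\in\mathbb R$, let $\lambda(c,\beta)$ be the bottom of the spectrum of the Laplacian on the following model domain.

- For $c\ne0$, take the annulus with radii $|c|^{-1}\pm a$. The Dirichlet condition is on the outer circle if $c>0$, and on the inner circle if $c<0$.
- For $c=0$, take $\mathbb R\times(-a,a)$, with the Dirichlet condition on $\mathbb R\times\{-a\}$.

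The other boundary component carries the Robin condition with coefficient $\beta$.

**Theorem 1** (Freitas–Krejčiřík [FK, Theorem 1]). *If $\kappa\le0$ or $\alpha\le0$, then*
$$\inf\sigma(-\Delta_{\kappa,\alpha})\ \ge\ \lambda(\inf\kappa,\inf\alpha). \tag{1}$$

### Previous work

Dittrich and Kříž [DK] proved the lower bound $\lambda(0,0)$ for $\kappa\ge0$ and $\alpha=0$. They used an orthonormal expansion and solutions of Bessel type. Exner, Freitas and Krejčiřík [EFK] treated Dirichlet tubes by reducing to cross-sections.

The proof of Theorem 1 in [FK] makes the same reduction, and then shows that $\lambda(c,\beta)$ is monotone in $c$ in the required ranges. Its ingredients are:

1. existence, simplicity and positivity of the transverse ground state $\psi$;
2. a Liouville transformation to a Schrödinger operator, whose potential and boundary coefficient are monotone in $c$ for $c\le0$;
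3. Kato's theory of holomorphic families, for continuity of the eigenpair;
4. a difference-quotient derivation of $\partial_c\lambda=\int\psi\psi'(1-ct)^{-1}dt$;
5. a three-case argument that $\psi$ is increasing when $\beta\le0$.

I know of no other proof of the full theorem. The later paper [K], for example, quotes the monotonicity from [FK].

### What is new

Section 2 gives a complete proof of Theorem 1. It keeps the reduction to cross-sections and dispenses with items 1, 3, 4 and 5. Of item 2, only the substitution $u=\sqrt g\,v$ remains, in a one-line inequality.

The idea is to fix the spectral parameter and ask for which curvatures the transverse form is non-negative. This form is affine in the curvature, so for $\kappa\le0$ it suffices to check curvature zero. For $\alpha\le0$, non-negativity survives truncation of the interval, and hence multiplication by a decreasing weight.

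These devices have precedents. Affine dependence on curvature is used to obtain upper bounds in parallel coordinates; see [EL, CKL]. Truncation and monotone changes of weight are familiar from one-dimensional Poincaré inequalities; see [RBI].

Section 3 is not needed for Theorem 1. It uses the same viewpoint to answer three questions from the last section of [FK].

## 2. Proof of Theorem 1

Put $k=\inf\kappa$, $\beta=\inf\alpha$ and $\Lambda=\lambda(k,\beta)$. All forms have real coefficients, so it suffices to consider real functions. Let
$$V=\{u\in H^1(-a,a):u(-a)=0\},\qquad g_c(t)=1-ct,$$
and define
$$E_c[u]=\int_{-a}^a\big(u'^2-\Lambda u^2\big)g_c\,dt+\beta\,g_c(a)\,u(a)^2 ,\qquad u\in V. \tag{2}$$
We write $E_c\ge0$ if $E_c[u]\ge0$ for every $u\in V$.

The definition of $\Lambda$ gives
$$E_k\ge0 . \tag{3}$$
Indeed, for $k\ne0$, regard $u(t)$ as a radial function on the annulus through $r=g_k(t)/|k|$. Its energy minus $\Lambda$ times its squared norm is $(2\pi/|k|)E_k[u]$. For $k=0$, use the test functions $\varphi(s/n)u(t)$, with $0\ne\varphi\in C_c^\infty(\mathbb R)$, and let $n\to\infty$.

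In the coordinates $(s,t)$, the Euclidean metric on $\Omega$ is $g_{\kappa(s)}(t)^2ds^2+dt^2$. If $U$ is in the form domain, then $U(\mathcal L(s,\cdot))\in V$ for almost every $s$. Dropping the $s$-derivative and using $\alpha\ge\beta$, we get
$$Q[U]-\Lambda\|U\|^2\ \ge\ \int_I E_{\kappa(s)}\big[U(\mathcal L(s,\cdot))\big]\,ds . \tag{4}$$
It remains to deduce from (3) that $E_c\ge0$ for each value $c=\kappa(s)$. Fix $u\in V$.

**Case 1: $k\le c\le0$.** Write $u=\sqrt{g_k}\,v$, with $v\in V$. Then
$$u'^2=\Big(\sqrt{g_k}\,v'-\frac{kv}{2\sqrt{g_k}}\Big)^2\ \ge\ g_kv'^2-kvv' ,$$
and so
$$E_0[u]\ \ge\ E_k[v]-\tfrac k2\,v(a)^2\ \ge\ 0 .$$
Since (2) is affine in $c$, the form $E_c$ is a convex combination of $E_k$ and $E_0$. Hence $E_c\ge0$.

**Case 2: $k\le c$ and $\beta\le0$.** For $y\in[-a,a]$ put
$$G(y)=\int_{-a}^y\big(u'^2-\Lambda u^2\big)g_k\,dt .$$
Then $G\ge0$. This is obvious if $\Lambda\le0$. If $\Lambda>0$, apply (3) to the function $t\mapsto u(\min\{t,y\})$ to get
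$$0\ \le\ G(y)+u(y)^2\Big(\beta g_k(a)-\Lambda\int_y^ag_k\,dt\Big)\ \le\ G(y).$$
The ratio $\rho=g_c/g_k$ is positive, and $\rho'=(k-c)/g_k^2\le0$. Integration by parts gives
$$E_c[u]=\int_{-a}^a\rho\,G'\,dt+\beta\rho(a)g_k(a)u(a)^2=\rho(a)E_k[u]-\int_{-a}^a\rho'\,G\,dt\ \ge\ 0 .$$

Case 1 covers $\kappa\le0$ and Case 2 covers $\alpha\le0$. The right side of (4) is therefore non-negative, which proves (1). ∎

## 3. Beyond the sign conditions

Let $D$ be the disc of radius $2a$ centred at the origin, and let $\nu(\beta)$ be its first Robin eigenvalue with coefficient $\beta$. We use the classical fact that its first Dirichlet eigenvalue is $\mu=(j/2a)^2$, with eigenspace spanned by $J_0(j|x|/2a)$. Here $j$ is the first positive zero of the Bessel function $J_0$. Since $H_0^1(D)\subset H^1(D)$, we have $\nu(\beta)\le\mu$.

In their closing section, Freitas and Krejčiřík raise three points.

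- They conjecture that $\nu$ bounds the spectral threshold from below without any sign condition.
- They ask for a proof that $c\mapsto\lambda(c,\beta)$ has no local minima.
- They report numerically that, for $a=1$, this function is increasing for $\beta$ up to about $0.78$.

The next theorem settles all three. Put
$$\alpha_*=\frac{j^2J_1(j)^2}{2a}\approx\frac{0.7793}{a}.$$

**Theorem 2.**

**(a)** *For every strip as in Section 1, with $\beta=\inf\alpha$,*
$$\inf\sigma(-\Delta_{\kappa,\alpha})\ \ge\ \min\{\lambda(\inf\kappa,\beta),\ \lambda(\sup\kappa,\beta)\}\ \ge\ \nu(\beta).$$

**(b)** *For every $\beta\in\mathbb R$ and $-1/a<c_1<c<c_2<1/a$,*
$$\lambda(c,\beta)>\min\{\lambda(c_1,\beta),\lambda(c_2,\beta)\}.$$
*In particular, $\lambda(\cdot,\beta)$ has no local minimum.*

**(c)** *If $\beta\le\alpha_*$, then $\lambda(\cdot,\beta)$ is strictly increasing on $(-1/a,1/a)$. Consequently, (1) holds for every strip with $\inf\alpha\le\alpha_*$.*

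**(d)** *If $\beta>\alpha_*$, then $\lambda(m,\beta)<\lambda(k,\beta)$ for some $k<m$. Moreover, (1) fails for some strip with $\alpha\equiv\beta$.*

### Preliminaries

We now allow arbitrary real $\beta,\Lambda$ and any $c\in[-1/a,1/a]$ in (2). Since $E_c$ is affine in $c$,
$$\{c:E_c\ge0\}\ \text{ is an interval (possibly empty).} \tag{5}$$
For $|c|<1/a$ we have
$$E_c\ge0\iff\Lambda\le\lambda(c,\beta). \tag{6}$$
The implication "$\Leftarrow$" is the argument for (3). The implication "$\Rightarrow$" is (4) applied to the model domain, in polar or Cartesian coordinates.

Thus $\lambda(c,\beta)$ is the infimum of a one-dimensional Rayleigh quotient over $V$. This infimum is attained. Indeed, the inequality $u(a)^2\le2\|u\|_{L^2}\|u'\|_{L^2}$ bounds normalised minimising sequences in $V$, and $V$ embeds compactly in $C[-a,a]$.

The two extreme curvatures describe the disc. Polar coordinates give
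$$2\pi a\,E_{-1/a}[u]=\int_D\big(|\nabla U|^2-\Lambda U^2\big)+\beta\int_{\partial D}U^2,\qquad U(x)=u(|x|-a), \tag{7}$$
$$2\pi a\,E_{1/a}[u]=\int_D\big(|\nabla W|^2-\Lambda W^2\big),\qquad W(x)=u(a-|x|). \tag{8}$$
Here $U\in H^1(D)$ and $W\in H^1_0(D)$.

### Proof of (a)

Take $\Lambda$ to be the stated minimum. By (5) and (6), $E_{\kappa(s)}\ge0$ for all $s$. Now (4) gives the first inequality.

Next take $\Lambda=\nu(\beta)\le\mu$. By (7) and (8), both $E_{-1/a}$ and $E_{1/a}$ are non-negative. By (5) and (6), $\lambda(c,\beta)\ge\nu(\beta)$ for every $c\in(-1/a,1/a)$. ∎

### Proof of (b)

Take $\Lambda=\min_i\lambda(c_i,\beta)$. Then $\lambda(c,\beta)\ge\Lambda$ by (5) and (6).

Suppose equality holds. Then $E_c[u]=0$ for some non-zero $u\in V$. The form $E_c$ is a combination, with positive coefficients, of the non-negative forms $E_{c_1}$ and $E_{c_2}$. Hence both vanish at $u$, so $u$ minimises both. The Euler–Lagrange equations are
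$$-u''+\frac{c_i}{1-c_it}\,u'=\Lambda u,\qquad i=1,2.$$
Subtracting them gives $u'=0$. Since $u(-a)=0$, we get $u=0$, a contradiction. ∎

### Proof of (c)

First take $\Lambda=\mu$, and let $f(t)=J_0\big(j(a-t)/2a\big)$. Then $f\in V$ and $f(a)=1$. By (8), $E_{1/a}$ is non-negative and vanishes exactly on the multiples of $f$.

The relations $J_0'=-J_1$ and $J_1'=J_0-J_1/x$ give
$$\big(x(J_0^2+J_1^2)\big)'=J_0^2-J_1^2.$$
Therefore
$$E_0[f]=\beta-\frac j{2a}\int_0^j\big(J_0^2-J_1^2\big)\,dx=\beta-\alpha_* .$$
Since $E_c$ is affine in $c$,
$$E_c=(1-ca)E_0+ca\,E_{1/a},\qquad\text{and so}\qquad E_c[f]=(1-ca)(\beta-\alpha_*). \tag{9}$$

If $\beta\le\alpha_*$, the test function $f$ thus shows that $\lambda(k,\beta)\le\mu$ for every $k\in(-1/a,1/a)$.

Now take $\Lambda=\lambda(k,\beta)$. Both $E_k$ and $E_{1/a}$ are non-negative, by (6) and (8). By (5) and (6), $\lambda(c,\beta)\ge\lambda(k,\beta)$ for $k\le c<1/a$. Part (b) makes the monotonicity strict, and part (a) then gives (1). ∎

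### Proof of (d)

Let $\beta>\alpha_*$ and take $\Lambda=\mu$. We claim that $\lambda(c,\beta)>\mu$ for all $c$ close enough to $1/a$.

If not, there are positive $c_n\uparrow1/a$ and $u_n\in V$ with $\|u_n\|_{L^2}=1$ and $E_{c_n}[u_n]\le0$. Since $E_{1/a}\ge0$, identity (9) gives $E_0[u_n]\le0$. As $\beta>0$, we get $\|u_n'\|_{L^2}^2\le\mu$. Also $E_0[u_n]\ge-\mu$, so (9) gives
$$E_{1/a}[u_n]\le\mu\,\frac{1-c_na}{c_na}\longrightarrow0 .$$
A subsequence converges weakly in $V$, and uniformly, to some $u$ with $\|u\|_{L^2}=1$. By lower semicontinuity, $E_{1/a}[u]\le0$ and $E_0[u]\le0$. The first inequality makes $u$ a non-zero multiple of $f$. The second then contradicts $E_0[f]=\beta-\alpha_*>0$. This proves the claim.

On the other hand, (9) shows that $\limsup_{c\to1/a}\lambda(c,\beta)\le\mu$. So there are $0<k<m<1/a$ with $\lambda(m,\beta)<\lambda(k,\beta)$.

Take $I=(0,a)$ and $\alpha\equiv\beta$. Choose a continuous curvature $\kappa$ with infimum $k$, mean value $m$ and supremum less than $1/a$. The tangent of the resulting curve turns by less than one radian. Hence the integrand in
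$$\big(\mathcal L(s,t)-\mathcal L(s_0,t_0)\big)\cdot\dot\Gamma(s_0)=\int_{s_0}^s g_{\kappa(\tau)}(t)\,\dot\Gamma(\tau)\cdot\dot\Gamma(s_0)\,d\tau$$
is bounded below by a positive constant. It follows that $\Gamma$ is embedded and $\mathcal L$ is injective, so the strip is admissible.

For test functions of the form $U(\mathcal L(s,t))=u(t)$, and for any $\Lambda$,
$$Q[U]-\Lambda\|U\|^2=\int_IE_{\kappa(s)}[u]\,ds=a\,E_m[u].$$
By (6), we conclude that
$$\inf\sigma(-\Delta_{\kappa,\beta})\le\lambda(m,\beta)<\lambda(k,\beta)=\lambda(\inf\kappa,\beta).$$
Thus (1) fails for this strip. ∎
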